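\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\EE}{\mathscr E}
\newcommand{\mm}{\mathsf m}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\scalp}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1}.}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
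\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Coupling of OU Processes]{\bfseries A Characterization of the Coupling Property and Two-Sided Estimates for Ornstein-Uhlenbeck Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions for an Ornstein-Uhlenbeck process with arbitrary drift matrix and arbitrary L\'evy noise to admit a successful coupling. If no eigenvalue of the drift has positive real part, the coupling always takes place at least at the optimal rate $t^{-1/2}$. Eigenvalues with positive real part are allowed precisely when the corresponding components of the noise have no logarithmic moment. For an invertible drift we bound the total variation distance from above and below in terms of the symbol, with constants that do not depend on the noise. A criterion for the Liouville property and gradient estimates follow.
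\end{abstract}

\maketitle

\section{Main Results}\label{section1}

Throughout this paper $(X_t^x)_{t\ge0}$ is the Ornstein-Uhlenbeck process in $\R^n$ which solves
\begin{equation}\label{ou}
 dX_t=AX_t\,dt+B\,dZ_t,\qquad X_0=x,
\end{equation}
where $A\in\R^{n\times n}$, $B\in\R^{n\times d}$ and $Z$ is any L\'evy process in $\R^d$. We denote the symbol of $Z$ by $\Phi$, its Gaussian covariance by $Q$ and its L\'evy measure by $\nu$. Thus $\Ee e^{i\scalp{\xi}{Z_t}}=e^{-t\Phi(\xi)}$ and
$$
 \Re\Phi(\xi)=\frac12\scalp{Q\xi}{\xi}+\int\big(1-\cos\scalp{\xi}{z}\big)\,\nu(dz).
$$
Let $P_t(x,\cdot)$ be the law of $X^x_t$. The process has the \emph{coupling property} if $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\to0$ as $t\to\infty$ for all $x,y\in\R^n$. Here mutually singular probability measures are at distance $2$.

Extending a result of F.-Y.\ Wang \cite{FYW}, Schilling and Wang \cite[Theorem 1.1]{SW2} proved that
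\begin{equation}\label{old}
 \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{C(1+|x-y|)}{\sqrt t}
\end{equation}
under three hypotheses: $\Rank(B)=n$, $\sup_{t\ge0}\|e^{tA}\|<\infty$, and
\begin{equation}\label{overlap}
 \inf_{|z|\le\delta}\nu_\varepsilon\wedge(\delta_z*\nu_\varepsilon)(\R^d)>0
\end{equation}
for some $\delta>0$ and some finite truncation $\nu_\varepsilon$ of $\nu$. We will see that none of the three is necessary, and we will identify the conditions that are.

Eigenvectors are taken in $\Cc^n$, and $\scalp{\zeta}{x}=\sum_j\zeta_jx_j$. A measure is \emph{non-singular} if its absolutely continuous part is not zero. Let $\pi$ be the orthogonal projection of $\R^n$ onto $\ker A^\top$. Since $\pi A=0$, the process $\pi X^x_t=\pi x+\pi BZ_t$ is a L\'evy process. Consider the following conditions.

\smallskip
\begin{itemize}
\item[(C1)] There is no eigenvector $\zeta$ of $A^\top$ for which $(\scalp{\zeta}{BZ_t})_{t\ge0}$ is deterministic.
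\item[(C2)] Every eigenvector $\zeta$ of $A^\top$ whose eigenvalue has positive real part satisfies
$$\int\log^+|\scalp{\zeta}{Bz}|\,\nu(dz)=\infty.$$
\item[(C3)] For some $t>0$ the law of $\pi BZ_t$ is non-singular in $\ker A^\top$. This condition is void if $A$ is invertible.
\end{itemize}
\smallskip

If no non-zero linear functional of $Z$ is deterministic, then (C1) is Hautus' form \cite{H} of the Kalman condition $\Rank[B,AB,\dots,A^{n-1}B]=n$. Our first result is

\begin{theorem}\label{th1}
The Ornstein-Uhlenbeck process \eqref{ou} has the coupling property if, and only if, {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\end{theorem}

If $\nu$ has a finite logarithmic moment at infinity, (C2) says that no eigenvalue has positive real part. For such matrices the estimate \eqref{old} holds whenever it possibly can, regardless of Jordan blocks on the imaginary axis.

\begin{theorem}\label{th2}
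Assume that all eigenvalues of $A$ have non-positive real part. Then the following are equivalent.
\begin{itemize}
\item[(1)] The process \eqref{ou} has the coupling property.
\item[(2)] {\rm(C1)} and {\rm(C3)} hold.
\item[(3)] $P_t(0,\cdot)$ is non-singular for some $t>0$.
\item[(4)] There are $c,C>0$ such that for all $x,y\in\R^n$ and $t>0$,
\begin{equation}\label{rate}
 \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le C\bigg(\frac{|x-y|}{\sqrt t}+e^{-ct}\bigg).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Both terms in \eqref{rate} are needed]
Suppose that $\int|z|^2\nu(dz)<\infty$ and that $\zeta$ is an eigenvector of $A^\top$ whose eigenvalue has real part $0$. If $\scalp{\zeta}{x-y}\ne0$, the left-hand side of \eqref{rate} is at least $c(x,y)/\sqrt t>0$ for large $t$. To see this, use the lower bound in \eqref{two} below with $\xi=\pm t^{-1/2}\Re\zeta$ or $\xi=\pm t^{-1/2}\Im\zeta$. If $Z$ is a compound Poisson process, then $P_t(x,\cdot)$ has an atom of mass at least $e^{-t\nu(\R^d)}$, and so the second term cannot be dropped.
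\end{remark}

As in \cite{PZ}, a bounded Borel function $f$ is \emph{harmonic} if $P_tf=f$ for all $t>0$. The \emph{Liouville property} means that all such functions are constant.

\begin{theorem}\label{th3}
Assume {\rm(C1)}.
\begin{itemize}
\item[(1)] If {\rm(C2)} fails, there is a non-constant bounded continuous harmonic function.
\item[(2)] If {\rm(C2)} holds, the bounded harmonic functions are exactly the functions $g\circ\pi$, where $g$ is bounded and harmonic for the L\'evy process $\pi BZ$.
\item[(3)] All bounded continuous harmonic functions are constant if, and only if, {\rm(C2)} holds and $\Phi(B^\top\xi)\neq0$ for all real $\xi\in\ker A^\top\setminus\{0\}$.
\end{itemize}
If $A$ is invertible, then, whether or not {\rm(C1)} holds, the Liouville property is equivalent to the coupling property.
\end{theorem}

Let us relate these theorems to earlier work. A singular measure is orthogonal to almost all of its translates, so \eqref{overlap} forces $\nu$ to be non-singular. If also $\Rank(B)=n$, then $BZ_t$ has a non-singular law, and (C1) and (C3) follow. Hence Theorem \ref{th2} contains \cite[Theorem 1.1]{SW2}.

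For $A=0$, Theorem \ref{th1} is \cite[Theorem 4.1]{SW1}, and the criterion in Theorem \ref{th3}(3) is that of Alibaud et al.\ \cite{ADEJ} and Berger and Schilling \cite{BS}. Priola and Zabczyk \cite{PZ} showed that a hypoelliptic Ornstein-Uhlenbeck diffusion has the Liouville property exactly when no eigenvalue has positive real part. They also treated classes of non-local operators, and their non-constant harmonic functions for unstable drifts are the forerunners of Theorem \ref{th3}(1). For stable or dissipative drifts, exponential convergence was obtained by Kulik \cite{K}, J.\ Wang \cite{JW} and Nersesyan and Raqu\'epas \cite{NR}. We are not aware of an earlier coupling or Liouville theorem for \eqref{ou} which allows eigenvalues with positive real part.

\begin{example}
Let $Z$ be one-dimensional. The oscillator
$$dX^1_t=X^2_t\,dt,\qquad dX^2_t=-X^1_t\,dt+dZ_t$$
satisfies \eqref{rate} as soon as $Z$ is not deterministic, for instance if $Z$ is a Poisson process. The system $dX^1_t=X^2_t\,dt$, $dX^2_t=dZ_t$, for which $\|e^{tA}\|$ is unbounded, satisfies \eqref{rate} if, and only if, some $Z_t$ has a non-singular law. In both cases $\Rank(B)<n$.
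\end{example}

\medskip

We now ask for the true size of $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}$. Set
\begin{align*}
 \Psi_t(\xi)&:=\int_0^t\Re\Phi\big(B^\top e^{-sA^\top}\xi\big)\,ds,\\
 \Lambda_t(\xi)&:=\int_0^t\Big[\big|Q^{1/2}B^\top e^{-sA^\top}\xi\big|^2+\int1\wedge\big|\scalp{\xi}{e^{-sA}Bz}\big|^2\,\nu(dz)\Big]ds,
\end{align*}
so that $\Psi_t\le2\Lambda_t$. For a function $q\ge0$ on $\R^n$ and $h\in\R^n$ let
$$
 D(q;h):=\sup\Big\{\scalp{\xi}{h}\,e^{-q(\xi)}\::\:\xi\in\R^n,\ 0\le\scalp{\xi}{h}\le1\Big\}.
$$

\begin{theorem}\label{th4}
Let $A$ be invertible. There are $c\in(0,1]$ and $C>0$, depending only on $A$, such that for every $B$, every L\'evy process $Z$, all $x,y\in\R^n$ and $t\ge1$,
\begin{equation}\label{two}
 \frac12\,D(\Psi_t;x-y)\le\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le C\,D(c\Psi_t;x-y).
\end{equation}
The upper bound also holds with $\Lambda_t$ in place of $\Psi_t$. The lower bound holds for every matrix $A$ and all $t>0$.
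\end{theorem}

The two sides of \eqref{two} differ only in the constants. We always have $D(c\Psi_t;h)\le D(\Psi_t;h)^c$, and if $\Re\Phi$ is homogeneous of degree $\alpha$, then even $D(c\Psi_t;h)\le c^{-1/\alpha}D(\Psi_t;h)$. Upper bounds via the symbol were given in \cite{SSW} for L\'evy processes and in \cite[Theorem 1.7]{SW2} for \eqref{ou}. They require at least logarithmic growth of the symbol and a further integrability condition. Theorem \ref{th4} makes no assumption on the noise, and its assumption on $A$ cannot be weakened.

\begin{proposition}\label{sharp}
If $A$ is not invertible, there are no constants $c,C>0$ such that the upper bound in \eqref{two} holds for all $B$ and $Z$.
\end{proposition}

The counterexample is given in Section \ref{app2}. When $A$ is not invertible and has an eigenvalue with positive real part, Theorem \ref{th1} still decides the coupling property, but we obtain a quantitative upper bound only for $x-y$ in the range of $A$, see \eqref{general}.

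\begin{example}
Let $n=1$ and $dX_t=X_t\,dt+dZ_t$, where $Q=0$ and $\nu(|z|>r)\asymp(\log r)^{-\beta}$ for $r\ge e$, with $\beta>0$. The measure $\nu$ may be carried by the integers. Although the drift is repelling, $X$ has the coupling and the Liouville property if, and only if, $\beta\le1$. Since $\int1\wedge(z/r)^2\,\nu(dz)\asymp(\log r)^{-\beta}$ for $r\ge e$, we have
$$
 \Lambda_t(\xi)\asymp\int_0^t\big(s+\log(1/|\xi|)\big)^{-\beta}ds,\qquad0<|\xi|\le1/e.
$$
Use a fixed small $\xi$ in the lower bound of Theorem \ref{th4}. In the upper bound, split the supremum at $|\xi|=e^{-t}$ if $\beta<1$, and at $|\xi|=1/t$ if $\beta=1$. For fixed $x\ne y$ and $t\to\infty$ this gives
$$
 -\log\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\asymp
 \begin{cases}t^{1-\beta},&\beta<1;\\ \log t,&\beta=1.\end{cases}
$$
\end{example}

\medskip

The proofs of the theorems are in Section \ref{section2}. The main tool is an estimate for infinitely divisible laws whose jumps are spread along curves. It rests on integration by parts in the jump times, a device that goes back to Carlen and Pardoux \cite{CP}; jump times were also used by Kulik \cite{K} for ergodicity and by Simon \cite{S} for absolute continuity. To make the estimate uniform in the noise, we first choose coordinates by solving an equation of the kind that defines Maronna's M-estimators of scatter \cite{M}. The proof of Theorem \ref{th2} uses a discrete, randomly thinned version of null controllability with vanishing energy, a notion due to Priola and Zabczyk \cite{PZ0}. Gradient estimates are derived in Section \ref{app1}.

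\section{Proofs of Theorems}\label{section2}

Replacing $Z$ by $BZ$ affects neither $X$, nor (C1)--(C3), nor $\Psi_t$ and $\Lambda_t$. We therefore assume that $n=d$ and $B=I$. Write $\Delta_h\mu:=\delta_h*\mu-\mu$, and let $\rho_t$ be the law of
$$
 Y_t:=\int_0^te^{-sA}\,dZ_s.
$$
Since $X^x_t=e^{tA}(x+Y_t)$,
$$
 \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}=V_t(x-y),\qquad\text{where}\quad V_t(h):=\|\Delta_h\rho_t\|_{\var}.
$$
If $e^{-sA}\rho_t$ denotes the image of $\rho_t$ under $e^{-sA}$, then
\begin{equation}\label{conv}
 \rho_{s+t}=\rho_s*\big(e^{-sA}\rho_t\big).
\end{equation}
In particular, $V_t(h)$ is non-increasing in $t$. The law $\rho_t$ is infinitely divisible with $|\widehat\rho_t|=e^{-\Psi_t}$. Its Gaussian covariance is $\int_0^te^{-sA}Qe^{-sA^\top}ds$, and its L\'evy measure is the image of $ds\,\nu(dz)$, $0\le s\le t$, under $(s,z)\mapsto e^{-sA}z$; see \cite[Theorem 3.1]{SY}.

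We embed these laws into a class which is invariant under all linear changes of coordinates. Let $\EE$ be the real linear span of the entries of $u\mapsto e^{-uA}$. This is a finite-dimensional space of analytic functions, and it is closed under differentiation. Put $\chi(u):=6u(1-u)$. By the equivalence of norms on $\EE$,
\begin{equation}\label{norms}
 \sup_{[0,2]}\big(p^2+(p')^2\big)\le C\int_0^1\chi p^2\,du,\qquad p\in\EE.
\end{equation}
For a curve $\gamma\in\EE^n$ define the positive semi-definite matrix
$$
 \Gamma=\Gamma(\gamma):=\int_0^1\chi(u)\,\gamma'(u)\gamma'(u)^\top du.
$$
Applying \eqref{norms} to the components of $\gamma'$ and of $\gamma$, we get
\begin{equation}\label{curve}
 \sup_{[0,1]}\big(|\gamma'|^2+|\gamma''|^2\big)\le C\tr\Gamma(\gamma),\qquad\tr\Gamma(\gamma)\le C\sup_{[0,1]}|\gamma|^2.
\end{equation}

Let $\Sigma$ be a positive semi-definite matrix and $\mm$ a L\'evy measure on the finite-dimensional space $\EE^n$. An infinitely divisible law $\mu$ on $\R^n$ is \emph{of type $(\Sigma,\mm)$} if its Gaussian covariance is $\Sigma$ and its L\'evy measure is the image of $\mm(d\gamma)\,du$, $0\le u\le1$, under $(\gamma,u)\mapsto\gamma(u)$, restricted to $\R^n\setminus\{0\}$. For such a law we set
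$$
 q(\xi):=\scalp{\Sigma\xi}{\xi}+\int1\wedge\scalp{\Gamma(\gamma)\xi}{\xi}\,\mm(d\gamma),\qquad N(h):=\inf_{\scalp{\xi}{h}=1}q(\xi).
$$
Both are finite for $h\neq0$. Until the end of the proof of Theorem \ref{th4}, all constants depend only on $A$.

\begin{proposition}\label{key}
There are $c,C>0$ such that every law $\mu$ of type $(\Sigma,\mm)$ satisfies
$$
 \|\Delta_h\mu\|_{\var}\le C\,D(cq;h),\qquad h\in\R^n.
$$
\end{proposition}

\begin{proof}
Let $h\ne0$. In the first two steps we assume that $\Sigma$ is positive definite.

\step1 The $k$th convolution root $\mu_k$ of $\mu$ is of type $(\Sigma/k,\mm/k)$, and its function $q$ is $q/k$. Let $K_0$ be the constant of Lemma \ref{smooth} below. If $k<N(h)/K_0$, that lemma gives $\mu_k=\mu'+\mu''$ with $\mu''(\R^n)\le1/2$ and $\|\Delta_{rh}\mu'\|_{\var}\le Cr$ for $r>0$. From
$$
 \mu=(\mu'')^{*k}+\sum_{j=0}^{k-1}\mu'*(\mu'')^{*j}*\mu_k^{*(k-1-j)}
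$$
we obtain $\|\Delta_{rh}\mu\|_{\var}\le2^{1-k}+2Cr$. Taking the largest admissible $k$, we find, with $c_1:=(\log2)/K_0$,
\begin{equation}\label{onescale}
 \|\Delta_{rh}\mu\|_{\var}\le C\big(r+e^{-c_1N(h)}\big),\qquad r>0.
\end{equation}
If no $k\ge1$ is admissible, then $N(h)\le K_0$ and \eqref{onescale} is trivial.

\step2 Set $c:=c_1/4$ and $D:=D(cq;h)\in(0,1]$. For $s\ge1$ let $\theta:=(D^2/s)^{1/3}\le1$. If $\scalp{\xi}{h}=\theta$, then $\theta e^{-cq(\xi)}\le D$. Hence $e^{-cN(h/\theta)}\le D/\theta$. We apply \eqref{onescale} to the root $\mu_2$, the vector $h/\theta$ and $r=s\theta$:
$$
 \|\Delta_{sh}\mu_2\|_{\var}\le C\big(s\theta+e^{-2cN(h/\theta)}\big)\le C\big(s\theta+(D/\theta)^2\big)=2C(sD)^{2/3}.
$$
Since $\Delta_{sh}^2\mu=(\Delta_{sh}\mu_2)*(\Delta_{sh}\mu_2)$, it follows that
$$
 \|\Delta^2_{sh}\mu\|_{\var}\le C\big(1\wedge(sD)^{4/3}\big),\qquad s\ge1.
$$
Iterating the identity $\Delta_h=\frac12\Delta_{2h}-\frac12\Delta_h^2$, as in Marchaud's classical inequality, gives
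$$
 \|\Delta_h\mu\|_{\var}\le\sum_{j\ge0}2^{-j-1}\|\Delta^2_{2^jh}\mu\|_{\var}
 \le C\sum_{2^j\le1/D}2^{j/3}D^{4/3}+C\sum_{2^j>1/D}2^{-j}\le C'D.
$$

\step3 For general $\Sigma$, convolve $\mu$ with the normal law $\mathcal N(0,\varepsilon I)$. This increases $q$, and so it does not increase $D(cq;h)$. Now let $\varepsilon\to0$ and use that the total variation norm is lower semicontinuous under weak convergence.
\end{proof}

Step 1 relied on the following lemma.

\begin{lemma}\label{smooth}
There are $K_0,C>0$ with the following property. If $\mu$ is of type $(\Sigma,\mm)$ with $\Sigma$ positive definite, and if $h\ne0$ satisfies $N(h)>K_0$, then $\mu=\mu'+\mu''$ with non-negative measures such that
$$
 \mu''(\R^n)\le\frac12\qquad\text{and}\qquad\|\Delta_{rh}\mu'\|_{\var}\le Cr,\quad r>0.
$$
\end{lemma}

\begin{proof}
Let $K\ge1$ be a constant, to be fixed in Step 2, and put $K_0:=2nK$.

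\step1 We choose coordinates. For positive definite $S$ define
$$
 F(S):=\frac1K\bigg(\Sigma+\int\frac{\Gamma}{1+\tr(S^{-1}\Gamma)}\,\mm(d\gamma)\bigg).
$$
The trace of the integrand is at most $\|S\|\wedge\tr\Gamma$, which is integrable by \eqref{curve}. So $F$ is well defined and continuous. It is increasing for the order of symmetric matrices, and $F(S)\ge\Sigma/K$. Moreover,
$$
 \frac{\tr F(RI)}R=\frac1K\bigg(\frac{\tr\Sigma}R+\int\frac{\tr\Gamma}{R+\tr\Gamma}\,\mm(d\gamma)\bigg)\longrightarrow0,\qquad R\to\infty.
$$
Hence $F(RI)\le RI$ for large $R$, and the iterates of $F$ starting at $RI$ decrease to a positive definite fixed point $S$.

Put $T:=S^{-1/2}$. The image of $\mu$ under $T$ is again in our class, with $\Sigma$, $\gamma$, $\Gamma$ and $q(\xi)$ replaced by $T\Sigma T$, $T\gamma$, $T\Gamma T$ and $q(T\xi)$. If we also replace $h$ by $Th$, neither the hypothesis nor the conclusion changes. Thus we may assume that $S=I$, that is,
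\begin{equation}\label{isotropic}
 \Sigma+\int a\,\Gamma\,d\mm=KI,\qquad\text{where}\quad a=a(\gamma):=\frac1{1+\tr\Gamma(\gamma)}.
\end{equation}
Write $w:=a\tr\Gamma\in[0,1)$. Taking traces in \eqref{isotropic} gives
\begin{equation}\label{trace}
 \tr\Sigma+\int w\,d\mm=nK.
\end{equation}
Since $1\wedge\tr\Gamma\le2w$, we have $q(\xi)\le K_0$ whenever $|\xi|\le1$. On the other hand, $q(h/|h|^2)\ge N(h)>K_0$. Therefore $|h|<1$.

\step2 By \eqref{isotropic} there is a finite measure $\mm_0\le\mm$ such that $\overline M:=K^{-1}\big(\Sigma+\int a\Gamma\,d\mm_0\big)$ satisfies $\|\overline M-I\|\le1/4$. Let $(\gamma_i,U_i)$ be the finitely many points of a Poisson process on $\EE^n\times[0,1]$ with intensity $\mm_0(d\gamma)\,du$. Given the curves $\gamma_i$, the $U_i$ are independent and uniformly distributed. Let $G\sim\mathcal N(0,\Sigma)$ be independent of the Poisson process, write $a_i:=a(\gamma_i)$ and $w_i:=w(\gamma_i)$, and set
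$$
 Y:=G+\sum_i\gamma_i(U_i),\qquad M:=\frac1K\Big(\Sigma+\sum_ia_i\,\chi(U_i)\,\gamma_i'(U_i)\gamma_i'(U_i)^\top\Big).
$$
The measure $\mu$ is the convolution of the law of $Y$ with a probability measure. So it is enough to decompose the law of $Y$.

We have $\Ee M=\overline M$. By \eqref{curve}, the $i$th term of the sum defining $M$ has Hilbert-Schmidt norm at most $Cw_i$. The variance formula for Poisson sums and \eqref{trace} yield
$$
 \Ee\|M-\overline M\|_{\mathrm{HS}}^2\le\frac{C}{K^2}\int w^2\,d\mm\le\frac{Cn}K,
$$
with $C$ independent of $K$. By Chebyshev's inequality we can fix $K$, depending only on $A$, such that $\Pp(\|M-I\|\le1/2)\ge1/2$.

Fix a smooth function $0\le\psi\le1$ on the symmetric matrices which equals $1$ where $\|M-I\|\le1/2$ and vanishes where $\|M-I\|\ge3/4$. Define
$$
 \mu':=\Ee\big[\psi(M);\,Y\in\cdot\,\big],\qquad\mu'':=\Ee\big[1-\psi(M);\,Y\in\cdot\,\big].
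$$
Then $\mu''(\R^n)\le1/2$.

\step3 Put $v(M):=\psi(M)M^{-1}h$. Since $|h|<1$, the function $v$ and its derivative are bounded by a constant. For $f\in C_b^1(\R^n)$ we have $\psi(M)\,\partial_hf(Y)=\scalp{\nabla f(Y)}{Mv(M)}$, and so
$$
 K\psi(M)\,\partial_hf(Y)=\scalp{\Sigma\nabla f(Y)}{v(M)}+\sum_ia_i\,\chi(U_i)\scalp{\gamma_i'(U_i)}{v(M)}\,\frac{\partial f(Y)}{\partial U_i}.
$$
We take expectations and integrate by parts: in the first term with respect to $G$, which is independent of $M$, and in the $i$th term of the sum with respect to $U_i$. No boundary terms appear, because $\chi(0)=\chi(1)=0$. The result is
\begin{equation}\label{ibp}
 K\int\partial_hf\,d\mu'=\Ee\Big[f(Y)\big(\scalp{G-H}{v(M)}-R\big)\Big],
\end{equation}
where
$$
 H:=\sum_ia_i\,(\chi\gamma_i')'(U_i),\qquad R:=\sum_ia_i\,\chi(U_i)\Big\langle\gamma_i'(U_i),\frac{\partial v(M)}{\partial U_i}\Big\rangle.
$$

By \eqref{trace}, $\Ee|G|^2=\tr\Sigma\le nK$. Given the curves, the terms of $H$ are independent, and they are centred since $\int_0^1(\chi\gamma_i')'du=0$. Hence \eqref{curve} and \eqref{trace} give
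$$
 \Ee|H|^2\le C\,\Ee\sum_ia_i^2\tr\Gamma(\gamma_i)\le C\,\Ee\sum_iw_i\le CnK.
$$
Again by \eqref{curve}, $\|\partial M/\partial U_i\|\le Cw_i$ and $a_i|\gamma_i'(U_i)|\le C$. Thus
$$\Ee|R|\le C\,\Ee\sum_iw_i\le CnK.$$
Now \eqref{ibp} shows that $|\int\partial_hf\,d\mu'|\le C\|f\|_\infty$. Applying this to $f(\cdot+sh)$ and integrating over $s\in[0,r]$, we obtain $\|\Delta_{rh}\mu'\|_{\var}\le Cr$.
\end{proof}

\medskip

We can now prove the estimates in terms of the symbol.

\begin{proof}[Proof of Theorem \ref{th4}]
\emph{Step 1}. For every $A$ and $t>0$, the Fourier transform of $\Delta_h\rho_t$ is bounded by $V_t(h)$. Hence, if $0\le\scalp{\xi}{h}\le1$,
\begin{equation}\label{lower}
 V_t(h)\ge\big|e^{i\scalp{\xi}{h}}-1\big|\,e^{-\Psi_t(\xi)}\ge\frac12\scalp{\xi}{h}\,e^{-\Psi_t(\xi)}.
\end{equation}
This is the lower bound.

\step2 Let $A$ still be arbitrary, $t\ge1$ and $k:=\lfloor t\rfloor$. Put $\gamma_{j,z}(u):=e^{-(j+u)A}z$. The law $\rho_k$ is of type $(\Sigma,\mm)$, where $\Sigma=\int_0^ke^{-sA}Qe^{-sA^\top}ds$ and $\mm$ is the sum over $j=0,\dots,k-1$ of the images of $\nu$ under $z\mapsto\gamma_{j,z}$. Write $Q=\sum_lz_lz_l^\top$ and $p_{j,z}:=\scalp{\xi}{\gamma_{j,z}}\in\EE$. Then
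$$
 q(\xi)=\sum_{j=0}^{k-1}\bigg[\sum_l\int_0^1p_{j,z_l}^2\,du+\int1\wedge\Big(\int_0^1\chi\,(p_{j,z}')^2du\Big)\,\nu(dz)\bigg].
$$
We have $p_{j,z}'=-\scalp{A^\top\xi}{\gamma_{j,z}}$, and the intervals $[j,j+2]$ cover $[0,t]$. Therefore
$$
 \Lambda_t(A^\top\xi)\le\sum_{j=0}^{k-1}\bigg[\sum_l\int_0^2(p_{j,z_l}')^2du+\iint_0^21\wedge(p_{j,z}')^2\,du\,\nu(dz)\bigg]\le Cq(\xi).
$$
In the last inequality we applied \eqref{norms} to $p_{j,z_l}$ and to $p'_{j,z}$. Since $V_t\le V_k$, Proposition \ref{key} gives, for every matrix $A$,
\begin{equation}\label{general}
 V_t(h)\le C\,D\big(c\Lambda_t(A^\top\cdot\,);h\big),\qquad t\ge1,\ h\in\R^n.
\end{equation}

\step3 If $A$ is invertible, then $e^{-uA}=-\frac d{du}A^{-1}e^{-uA}$. So differentiation maps $\EE$ onto $\EE$, and it is therefore injective. Consequently $\sup_{[0,2]}p^2\le C\int_0^1\chi\,(p')^2du$ for $p\in\EE$, and the argument of Step 2 yields $\Lambda_t(\xi)\le Cq(\xi)$. Hence $V_t(h)\le C\,D(c\Lambda_t;h)$. As $\Psi_t\le2\Lambda_t$, the upper bound in \eqref{two} follows.
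\end{proof}

\medskip

Next we deal with matrices whose spectrum lies in the closed left half-plane.

\begin{proof}[Proof of Theorem \ref{th2}]
The equivalence of (1) and (2) is a special case of Theorem \ref{th1}. Here we prove, without using that theorem, that (1), (3) and (4) are equivalent. Clearly, (4) implies (1).

\step1 Suppose that (3) fails. Then each $\rho_k$, $k\in\mathbb N$, is carried by a Lebesgue null set $S_k$. By Fubini's theorem $\int\rho_k(S_k-h)\,dh=0$. So for almost every $h$ we have $V_k(h)=2$ for all $k$, and (1) fails.

\step2 Now assume (3). Then some $\rho_{T/2}$ dominates a non-zero measure with a bounded density. By \eqref{conv}, $\rho_T$ dominates a non-zero measure with a continuous density. Hence
$$
 \rho_T=\varepsilon g(x)\,dx+(1-\varepsilon)\rho',
$$
where $\varepsilon\in(0,1)$, $\rho'$ is a probability measure, and $g$ is a probability density with $\sqrt g\in C_c^\infty(\R^n)$. Let $(\theta_j,W_j)_{j\ge0}$ be iid pairs with $\Pp(\theta_j=1)=\varepsilon=1-\Pp(\theta_j=0)$, where $W_j$ has density $g$ given $\theta_j=1$ and law $\rho'$ given $\theta_j=0$. By \eqref{conv}, $\rho_{kT}$ is the law of
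$$
 \widetilde Y_k:=\sum_{j=0}^{k-1}e^{-jTA}W_j.
$$

\step3 For every $m\in\mathbb N$ the eigenvalues of $e^{mTA}$ lie in the closed unit disc. The Cayley-Hamilton theorem therefore gives real numbers $c_{i,m}$ with
\begin{equation}\label{CH}
 I=\sum_{i=1}^nc_{i,m}\,e^{-imTA},\qquad|c_{i,m}|\le\binom ni.
\end{equation}
Let $l\in\mathbb N$ and $k:=n(n+1)l$. For $1\le i\le n$ and $nl\le m<(n+1)l$ we have $inl\le im<(i+1)nl$. So these products $im$ are pairwise distinct and smaller than $k$. Call $m$ \emph{good} if $\theta_{im}=1$ for all $i=1,\dots,n$. The number $J$ of good $m$ is binomial with parameters $l$ and $\varepsilon^n$.

\step4 Condition on all $\theta_j$ and suppose that $J\ge1$. The variables $W_{im}$, for good $m$ and $1\le i\le n$, have the joint density $p=g^{\otimes nJ}$ and are independent of the other $W_j$. If we add $c_{i,m}h/J$ to each of these $W_{im}$, then $\widetilde Y_k$ is shifted by $h$, because of \eqref{CH}. The vector $\omega$ formed by all these increments satisfies $|\omega|^2\le4^n|h|^2/J$. By the Cauchy-Schwarz inequality,
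$$
 \|p(\cdot-\omega)-p\|_{L^1}\le2\big\|\sqrt p\,(\cdot-\omega)-\sqrt p\,\big\|_{L^2}\le2\|\partial_\omega\sqrt p\,\|_{L^2}\le2|\omega|\,\|\nabla\sqrt g\,\|_{L^2}.
$$
In the last step the mixed terms vanish, since $\int\sqrt g\,\nabla\sqrt g\,dx=0$. So the conditional law of $\widetilde Y_k$ and its shift by $h$ are at distance at most $C|h|/\sqrt J$. By Hoeffding's inequality, $\Pp(J<\varepsilon^nl/2)\le e^{-\varepsilon^{2n}l/2}$. Hence
$$
 V_{n(n+1)lT}(h)\le\frac{C|h|}{\sqrt{\varepsilon^nl/2}}+2e^{-\varepsilon^{2n}l/2}.
$$
Since $V_t\le2$ and $V_t$ is non-increasing in $t$, this proves (4).
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{th1}]
We use two facts. First, by Lemma \ref{hautus} below, (C1) and (C2) together are equivalent to
\begin{equation}\label{diverge}
 \Lambda_\infty(\xi)=\infty\qquad\text{for all }\xi\in\R^n\setminus\{0\}.
\end{equation}
Second, (C3) is equivalent to the coupling property of the L\'evy process $\pi X$ in $\ker A^\top$. This is the equivalence of (1) and (3) in Theorem \ref{th2} for the zero matrix.

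\step1 Assume that $X$ has the coupling property. Then so does $\pi X$, and (C3) holds. For $\xi\neq0$ and $h=\xi/|\xi|^2$, \eqref{lower} gives $V_t(h)\ge\frac12e^{-2\Lambda_\infty(\xi)}$ for all $t$. Hence \eqref{diverge} holds.

\step2 Conversely, assume \eqref{diverge}. We claim that
\begin{equation}\label{range}
 \lim_{t\to\infty}V_t(h)=0\qquad\text{for all }h\in A\R^n.
\end{equation}
Let $h=Ag$ with $g\neq0$, and let $\delta>0$. If $\scalp{\xi}{h}\ge\delta$, then $|A^\top\xi|\ge\delta/|g|$. Since $\Lambda_t$ is non-decreasing along rays,
$$
 \Lambda_t(A^\top\xi)\ge\min_{|\eta|=\delta/|g|}\Lambda_t(\eta).
$$
The functions $\Lambda_t$ are continuous and increase to $\infty$ at every point of this sphere. By Dini's theorem the minimum tends to $\infty$. Now \eqref{general} gives $\limsup_{t\to\infty}V_t(h)\le C\delta$, and \eqref{range} follows.

\step3 Assume (C3) as well, and fix $h\in\R^n$ and $\varepsilon>0$. Since $\pi Y_s=\pi Z_s$, there is an $s$ such that the laws of $\pi(h+Y_s)$ and $\pi Y_s$ are at distance at most $2\varepsilon$. Take a maximal coupling of these laws and extend it by means of conditional distributions. This yields random variables $Y'$ and $Y''$, both with law $\rho_s$, such that
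$$
 \Pp\big(h+Y'-Y''\in\ker\pi\big)\ge1-\varepsilon.
$$
By \eqref{conv},
$$
 V_{s+t}(h)\le\Ee\,V_t\big(e^{sA}(h+Y'-Y'')\big).
$$
The space $\ker\pi=A\R^n$ is invariant under $e^{sA}$. So \eqref{range} and dominated convergence give $\lim_{t\to\infty}V_{s+t}(h)\le2\varepsilon$. As $\varepsilon$ is arbitrary, $X$ has the coupling property.
\end{proof}

It remains to justify the reformulation \eqref{diverge}.

\begin{lemma}\label{hautus}
Conditions {\rm(C1)} and {\rm(C2)} both hold if, and only if, \eqref{diverge} holds.
\end{lemma}

\begin{proof}
The formula defining $\Lambda_\infty$ makes sense on $\Cc^n$. The set $W:=\{\zeta\in\Cc^n:\Lambda_\infty(\zeta)<\infty\}$ is a linear subspace and is closed under complex conjugation. It is invariant under $e^{-sA^\top}$ for $s\ge0$, and hence under $A^\top$. Thus \eqref{diverge} holds exactly when $W=\{0\}$, that is, when $W$ contains no eigenvector of $A^\top$.

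Let $A^\top\zeta=\lambda\zeta$ and $\alpha:=\Re\lambda$. Then
$$
 \Lambda_\infty(\zeta)=\int_0^\infty\Big[e^{-2\alpha s}|Q^{1/2}\zeta|^2+\int1\wedge\big(e^{-2\alpha s}|\scalp{\zeta}{z}|^2\big)\,\nu(dz)\Big]ds.
$$
If $\alpha\le0$, this is finite exactly when $Q^{1/2}\zeta=0$ and $\scalp{\zeta}{z}=0$ for $\nu$-almost all $z$, that is, when $\scalp{\zeta}{Z_t}$ is deterministic. If $\alpha>0$, then
$$
 \int_0^\infty1\wedge(e^{-2\alpha s}r^2)\,ds=\frac1\alpha\Big(\log^+r+\frac{1\wedge r^2}2\Big),\qquad r\ge0.
$$
So in this case $\Lambda_\infty(\zeta)<\infty$ exactly when $\int\log^+|\scalp{\zeta}{z}|\,\nu(dz)<\infty$. If this integral is infinite, $\scalp{\zeta}{Z_t}$ is certainly not deterministic. The assertion follows.
\end{proof}

\medskip

Finally, we turn to harmonic functions.

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step 1}. Assume that (C1) holds and (C2) fails. Let $A^\top\zeta=\lambda\zeta$ with $\zeta\ne0$, $\lambda=\alpha+i\beta$, $\alpha>0$ and $\int\log^+|\scalp{\zeta}{z}|\,\nu(dz)<\infty$. Because of this logarithmic moment,
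$$\scalp{\zeta}{Y_t}=\int_0^te^{-\lambda s}\,d\scalp{\zeta}{Z_s}$$
converges in law to an infinitely divisible random variable $\Theta$ in $\Cc\cong\R^2$, see \cite[Theorem 4.1]{SY}. Take $\Theta$ independent of $Z$. By \eqref{conv}, $\scalp{\zeta}{Y_t}+e^{-\lambda t}\Theta$ has the same law as $\Theta$. By (C1), either $\Theta$ has a Gaussian part, or its L\'evy measure has total mass $\int_0^\infty\nu(\scalp{\zeta}{z}\neq0)\,ds=\infty$. In both cases the law of $\Theta$ has no atoms \cite[Theorem 27.4]{Sato}. Define
$$
 \varphi(w):=\frac w{|w|}\,|w|^{-i\beta/\alpha},\quad w\in\Cc\setminus\{0\},\qquad f(x):=\Ee\,\varphi\big(\scalp{\zeta}{x}+\Theta\big).
$$
Then $f$ is bounded and continuous. Since $\varphi(e^{\lambda t}w)=\varphi(w)$ and $\scalp{\zeta}{X^x_t}=e^{\lambda t}\scalp{\zeta}{x+Y_t}$,
$$
 P_tf(x)=\Ee\,\varphi\big(\scalp{\zeta}{x}+\scalp{\zeta}{Y_t}+e^{-\lambda t}\Theta\big)=f(x).
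$$
The function $\varphi$ is odd, has modulus $1$, and satisfies $\varphi(w+w')-\varphi(w)\to0$ as $|w|\to\infty$ for each $w'$. If $\scalp{\zeta}{x}\ne0$, it follows that $|f(rx)-f(-rx)|\to2$ as $r\to\infty$. So $\Re f$ or $\Im f$ is not constant, which proves (1).

\step2 Assume (C1) and (C2), and let $f$ be bounded and harmonic. For $h\in A\R^n$, \eqref{range} gives
$$|f(x+h)-f(x)|\le\|f\|_\infty V_t(h)\to0.$$
Hence $f=g\circ\pi$, where $g$ is the restriction of $f$ to $\ker A^\top$. Since $P_t(g\circ\pi)(x)=\Ee\,g(\pi x+\pi Z_t)$, assertion (2) follows.

\step3 If $\Phi(\xi)=0$ for some $\xi\in\ker A^\top\setminus\{0\}$, then $\cos\scalp{\xi}{\cdot}$ is harmonic. Suppose that there is no such $\xi$. Let $\sigma$ be the law of $\pi Z_\tau$, where $\tau$ is an independent standard exponential time. Then $\widehat\sigma(\xi)=1/(1+\Phi(\xi))\neq1$ on $\ker A^\top\setminus\{0\}$, so the support of $\sigma$ generates a dense subgroup of $\ker A^\top$. A bounded continuous harmonic function $g$ of $\pi Z$ satisfies $g=\int g(\cdot+y)\,\sigma(dy)$. By the Choquet-Deny theorem \cite{CD}, every point in the support of $\sigma$ is a period of such a function. So $g$ is constant. Together with (1) and (2), this proves (3).

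\step4 Let $A$ be invertible. The coupling property always implies the Liouville property. If the coupling property fails, then (C1) or (C2) fails. In view of (1), it is enough to treat the case where (C1) fails. Then $\scalp{\zeta}{Z_t}=t\scalp{\zeta}{b}$ for an eigenvector $\zeta$ of $A^\top$ with eigenvalue $\lambda$ and some $b\in\R^n$. The affine function $\ell(x):=\scalp{\zeta}{x+A^{-1}b}$ satisfies $\ell(X_t^x)=e^{\lambda t}\ell(x)$. Therefore the indicator function of $\{\ell=0\}$ is harmonic, and it is not constant.
\end{proof}

\section{Appendix}

\subsection{Gradient Estimates and Exponential Rates}\label{app1}

Theorem \ref{th4} also controls the regularizing effect of the semigroup. Let $\operatorname{Lip}(f)\in[0,\infty]$ denote the Lipschitz constant of $f$.

\begin{corollary}
Let $A$ be invertible and let $c,C$ be as in Theorem \ref{th4}. For every $B$ and $Z$ and all $t\ge1$,
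$$
 \sup_{\xi\in\R^n}|\xi|\,e^{-\Psi_t(\xi)}\le\sup_{\|f\|_\infty\le1}\operatorname{Lip}(P_tf)\le C\sup_{\xi\in\R^n}|\xi|\,e^{-c\Psi_t(\xi)}.
$$
\end{corollary}

\begin{proof}
The upper bound follows from $D(c\Psi_t;h)\le|h|\sup_\xi|\xi|e^{-c\Psi_t(\xi)}$. For the lower bound take $f(x)=\cos\scalp{\xi}{e^{-tA}x}$. Then $P_tf(x)=\Re\big(e^{i\scalp{\xi}{x}}\widehat\rho_t(\xi)\big)$, which has Lipschitz constant $|\xi|e^{-\Psi_t(\xi)}$.
\end{proof}

The next estimate was proved in \cite[Section 2]{JW} under regularity conditions on $\nu$ or growth conditions on $\Phi$. Here we only need the necessary condition (C1).

\begin{corollary}
If all eigenvalues of $A$ have negative real part and {\rm(C1)} holds, there are $c,C>0$ such that
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le C(1+|x-y|)e^{-ct},\qquad x,y\in\R^n,\ t>0.$$
\end{corollary}

\begin{proof}
If $\Lambda_1(\xi)=0$, then $\Lambda_\infty(\xi)=0$ by analyticity in $s$, and so $\xi=0$ by Lemma \ref{hautus}. Since $\Lambda_1$ is continuous and $\Lambda_1(r\xi)\ge(1\wedge r^2)\Lambda_1(\xi)$, we get $\Lambda_1(\xi)\ge c_1(1\wedge|\xi|^2)$. Choose $\kappa,c_2>0$ with $|e^{-sA^\top}\xi|\ge c_2e^{\kappa s}|\xi|$ for $s\ge0$. If $|\xi|\ge e^{-\kappa t/2}$, then
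$$
 \Lambda_t(\xi)\ge\sum_{t/2\le j\le t-1}\Lambda_1\big(e^{-jA^\top}\xi\big)\ge c_3(t/2-2).
$$
For all other $\xi$ we have $\scalp{\xi}{x-y}\le|x-y|e^{-\kappa t/2}$. Now apply Theorem \ref{th4} with $\Lambda_t$. For $t<1$ the claim is trivial.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}\label{app2}

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose an orthonormal basis $e_1,\dots,e_n$ with $e_1\in\ker A^\top$. For $K\in\mathbb N$, let $B=I$ and let the coordinates of $Z$ be independent subordinators without drift and with L\'evy measure $K\sum_{k\ge1}\delta_{2^{-k}}$. The real part of their symbol is $K\phi$, where
$$
 \phi(r)=\sum_{k\ge1}\big(1-\cos(2^{-k}r)\big)\ge c_0(1\wedge r^2).
$$
To see the inequality, keep only the term $k=1$ if $|r|\le1$, and otherwise only the term with $2^{-k}|r|\in(1/2,1]$. Hence $\Psi_1(\xi)\ge c_1K(1\wedge|\xi|^2)$, with $c_1>0$ independent of $K$. It follows that $D(c\Psi_1;h)\to0$ as $K\to\infty$, for every $c>0$ and every $h$.

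On the other hand, $\scalp{e_1}{Y_1}=\scalp{e_1}{Z_1}$ is a convergent series of independent discrete random variables. By the Jessen-Wintner theorem \cite{JeW}, its law is either absolutely continuous or singular. Since $\phi(2\pi\,2^j)$ does not depend on $j\in\mathbb N$, its characteristic function does not vanish at infinity. So this law is singular, and therefore $\rho_1$ is singular. As in Step 1 of the proof of Theorem \ref{th2}, almost every $h$ satisfies $V_1(h)=2$ for all $K\in\mathbb N$. This contradicts the upper bound in \eqref{two} for large $K$.
\end{proof}

\end{document}
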